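# The Coxeter Limit of Deformed $W$-Algebras and Affine Lie Algebras of All Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the deformed $W$-algebras of Frenkel and Reshetikhin, including type $A_{2N}^{(2)}$, when one parameter tends to $1$ and the other to a Coxeter root of unity. We prove that $n$-point functions of the $W$-currents vanish to order $n$, as Odake conjectured in type $A$. The rescaled currents then generate the principal $\mathcal Z$-algebra of an affine Lie algebra. Every affine Lie algebra, at every nonzero noncritical level, arises in this way. We also show that the completed deformed $W$-algebra is isomorphic to the completed $\mathcal Z$-algebra to all orders in the deformation parameter. This determines irreducible characters in all types.

## 1 Introduction

Deformed $W$-algebras were introduced in type $A$ in [1, 7, 26], and for all simple Lie algebras and the series $A_{2N}^{(2)}$ in [5, 9]. They are defined by free fields, and their intrinsic structure is hard to see. Closed quadratic relations were found, for instance, by Odake [25] in type $A$ and by Kojima [21] in type $A_{2N}^{(2)}$. Kojima asks for such a description in every affine type.

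A clue comes from the deformed Virasoro algebra, whose relation has the form
$$f(w/z)T(z)T(w)-f(z/w)T(w)T(z)=c\,\bigl(\delta(Pw/z)-\delta(P^{-1}w/z)\bigr).$$
Hara, Jimbo, Konno, Odake and Shiraishi [13] let $c$ and $P+1$ be of order $\hbar$. They found that $\hbar^{-1}T(z)$ becomes the Lepowsky–Wilson $\mathcal Z$-operator [22] of $\widehat{\mathfrak{sl}}_2$, and suggested an extension to $\mathfrak{sl}_N$. Odake [25] derived the $\mathcal Z$-algebra relations for $\mathfrak{sl}_N$ assuming that the currents are $O(\hbar)$. This assumption fails on the Fock space for $N\ge3$. He conjectured that it holds for correlation functions, and checked it for up to six copies of the first current.

We prove this conjecture in every type, and identify the algebra to all orders in $\hbar$. Near the Coxeter point, a deformed $W$-algebra is an affine Lie algebra with its principal Heisenberg subalgebra removed. All affine types occur, and a non-simply-laced $W$-algebra has two such points, which give Langlands dual affine algebras. The results are formal in $\hbar$, and exclude level zero and the critical level.

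Section 2 sets up the free fields, and Section 3 states the results. The proofs are in Section 4, and Section 5 lists some remaining questions. Appendix A collects the contractions.

## 2 Free field construction

### 2.1 Notation

Let $I=\{1,\dots,N\}$, $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, $\delta(x)=\sum_{n\in\mathbb Z}x^n$ and $\dot\delta(x)=\sum nx^n$. For a simple Lie algebra $\mathfrak s$ of rank $N$, write the Cartan matrix as $2\delta_{ij}-n_{ij}$. Let $r_i$ be the coprime positive integers with $r_in_{ij}=r_jn_{ji}$, and let $r=\max r_i$. For type $A_{2N}^{(2)}$ put $r_i=1$, and let $n_{ij}=1$ if $|i-j|=1$ or $i=j=N$, and $n_{ij}=0$ otherwise. Set
$$C_{ij}(q,t)=(q^{r_i}t^{-1}+q^{-r_i}t)\delta_{ij}-[n_{ij}]_q,\qquad C_{ij}=C_{ij}(1,1).$$
We treat three cases together.

| Case | $W$-algebra | $(u,v)$ | $(d_i,\epsilon_i)$ | $H$ | $\widehat{\mathfrak g}$ |
|---|---|---|---|---|---|
| U | any $\mathfrak s$ | $(t^{-1},q^{-1})$ | $(1,r_i)$ | $h(\mathfrak s)$ | $\mathfrak s^{(1)}$ |
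| T | $B_N,C_N,F_4,G_2$ | $(q,t)$ | $(r_i,1)$ | $rh^\vee(\mathfrak s)$ | $A_{2N-1}^{(2)},D_{N+1}^{(2)},E_6^{(2)},D_4^{(3)}$ |
| A | $A_{2N}^{(2)}$ | $(q,t)$ | $(1,1)$ | $2N+1$ | $A_{2N}^{(2)}$ |

Let $h^\vee$ be the dual Coxeter number of $\widehat{\mathfrak g}$, and put
$$u_i=u^{d_i},\quad v_i=v^{\epsilon_i},\quad p_i=u_i/v_i,\quad \epsilon=\max\epsilon_i,\quad P=u^Hv^{-\epsilon h^\vee},\quad \zeta=e^{\pi\sqrt{-1}/H}.$$
The involution $i\mapsto i^*$ is induced by the longest Weyl group element of $\mathfrak s$. In case A it is trivial.

We always take $v=e^\hbar$. At first $u$ is an indeterminate, $K=\mathbb C(u)$, and $\mathcal O\subset K$ is the ring of functions regular at $\zeta$. Fix $k\in\mathbb C\setminus\{0,-h^\vee\}$. The *Coxeter specialization* is
$$u=\zeta\,v^{\epsilon(k+h^\vee)/H},\qquad\text{so that}\qquad P=-e^{\theta\hbar},\quad\theta=\epsilon k.\tag{2.1}$$

### 2.2 Affine Lie algebras and $\mathcal Z$-algebras

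Give $\widehat{\mathfrak g}$ its principal gradation [16]. Let $\Pi$ be the level $k$ Fock module of its principal Heisenberg subalgebra. A highest weight module $L$ of level $k$ factors as $\Omega(L)\otimes\Pi$, where $\Omega(L)$ is the vacuum space. Each root current factors into an operator on $\Omega(L)$ and a vertex operator on $\Pi$. The first factors are the $\mathcal Z$-operators [22].

The weights of level $k$, taken modulo the null root, form an affine space of dimension $N$. We write $\mathsf V$ for the universal Verma module over the coordinate ring of this space.

### 2.3 Free fields and screening operators

The Heisenberg algebra of [9] has generators $y_i[n]$, $n\ne0$. With $a_j[n]=\sum_iC_{ij}(q^n,t^n)y_i[n]$, its relations are
$$[a_i[n],y_j[n']]=\tfrac1n(u_i^n-u_i^{-n})(v_i^n-v_i^{-n})\delta_{ij}\delta_{n+n',0}.$$
The structure functions are
$$f_{ij}(x)=\exp\Bigl(-\sum_{n>0}G_{ij}(q^n,t^n)\frac{x^n}n\Bigr),\qquad G_{ij}=(u_j-u_j^{-1})(v_j-v_j^{-1})\bigl(C(q,t)^{-1}\bigr)_{ji}=G_{ji}.$$
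For $\eta=(\eta_i)$ put $\eta^{\alpha_j}=\prod_i\eta_i^{C_{ij}}$. On the Fock space $\mathcal F_\eta$ with vacuum $|\eta\rangle$, define
$$Y_i(z)=\eta_i\,{:}e^{\sum y_i[n]z^{-n}}{:},\qquad A_j(z)=\eta^{\alpha_j}\,{:}e^{\sum a_j[n]z^{-n}}{:},\qquad S_j(w)={:}\exp\sum_{n\ne0}\frac{a_j[n]w^{-n}}{u_j^n-u_j^{-n}}{:}.$$
The screening operator $S_j^{(n)}$ is the coefficient of $w^n$ in $S_j(w)$, regarded as a map
$$S_j^{(n)}\colon\mathcal F_\eta\to\mathcal F_{\eta'},\qquad \eta^{\alpha_j}=v_j^{C_{jj}}u_j^{2n},\qquad\eta'_i=\eta_iv_j^{-2\delta_{ij}}.\tag{2.2}$$

A *label* is a pair $b=(i,s)\in I\times\mathbb Z$, and $s(b)=s$ is its *position*. In cases U and T we require $s\equiv s_i\pmod 2$, where $s_i-s_j\equiv\min(d_i,d_j)$ for adjacent $i,j$. Put $Y_b(z)=Y_i(zu^s)$ and $\partial=z\,d/dz$. Let
$$\mathsf H=K[Y_b^{\pm1},\partial^nY_b].$$
We regard elements of $\mathsf H[[\hbar]]$ as normally ordered fields. A shift of $z$ by $v$ is the operator $e^{\hbar\partial}$. A subscript, as in $\mathsf H_{<s}$, restricts the positions, and a bar denotes reduction modulo $\hbar$.

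For $b=(j,s)$ put $b^-=(j,s-2d_j)$ and
$$A_b(z)=A_j(zu^s/p_j)={:}Y_b(z)Y_{b^-}(zv_j^2)\cdots{:}.$$
The omitted factors are inverse $Y$'s at positions strictly between those of $b^-$ and $b$. We call $b$ and $b^-$ the *ends* of $A_b$.

Give $\partial^nY_b$ the *multidegree* $Y_b$. Write $\mu'\le\mu$ if $\mu/\mu'$ is a product of $\bar A_b$'s. We also use the coarser weight grading, in which $Y_{(i,s)}$ has weight $\omega_i$ and $A_j$ has weight $\alpha_j=\sum_i C_{ij}\omega_i$. For $J\subset I$, let $\mathsf W_J\subset\mathsf H[[\hbar]]$ consist of the fields commuting with the operators (2.2) for $j\in J$.

## 3 The Coxeter limit

### 3.1 The $W$-currents

Call a field *pure* if it is some $Y_b^{\pm1}$ times an $\hbar$-adic differential polynomial in the $A_c^{\pm1}$. For $a=(i,s)$ put $a^*=(i^*,s-H)$.

**Proposition 3.1.** *There is a unique $T_a(z)=T_i(zu^s)\in\mathsf W_I$ equal to $Y_a$ plus terms of lower multidegree. It has finitely many weights and coefficients in $\mathcal O[[\hbar]]$. Moreover:*

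1. *$T_a-Y_a-Y_{i^*}(zu^s/P)^{-1}$ involves only positions strictly between $s-H$ and $s$.*
2. *$T_a$ is pure. Each end of an $A_c$ occurring in it is $a$, $a^*$, or has position strictly between theirs.*

By uniqueness, $T_i$ is the expansion of the usual fundamental current whenever that has been constructed; see [2, 4, 9, 20, 21, 24]. As in [1], the deformed $W$-algebra means the algebra generated by the modes $T_i[n]$.

### 3.2 Main theorems

Impose (2.1), and let $\mathbf R=\mathbb C[\Lambda_1,\dots,\Lambda_N][[\hbar]]$. Choose $\eta=\eta(\Lambda)\in(\mathbf R^\times)^N$ with
$$\eta^{\alpha_j}=u_j^{-2}v_j^{C_{jj}(\Lambda_j+1)}.\tag{3.1}$$
Let $M\subset\mathcal F_\eta[\hbar^{-1}]$ be the $\mathbf R$-module generated from $|\eta\rangle$ by the operators $\hbar^{-1}T_i[n]$. Completions of graded modules are taken degree by degree.

**Theorem 3.2.** *For all $n$ and $i_1,\dots,i_n$,*
$$\langle\eta|T_{i_1}(z_1)\cdots T_{i_n}(z_n)|\eta\rangle=O(\hbar^n).\tag{3.2}$$
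*The module $M$ is $\mathbf R$-free with character $\prod_{n>0}(1-x^n)^{-N}$. There is an isomorphism $M/\hbar M\cong\Omega(\mathsf V)$ under which the fields $\hbar^{-1}T_i(\zeta^sz)$, for labels $(i,s)$, become the $\mathcal Z$-operators of $\widehat{\mathfrak g}$ at level $k$.*

Let $\widehat{\mathcal W}$ be the closure of the $\mathbb C[[\hbar]]$-algebra generated by the $\hbar^{-1}T_i[n]$ on $M$, for pointwise $\hbar$-adic convergence. Define $\widehat{\mathcal Z}_k$ in the same way from the $\mathcal Z$-operators on $\Omega(\mathsf V)[[\hbar]]$.

**Theorem 3.3.** *The isomorphism of Theorem 3.2 lifts to a graded isomorphism $M\cong\Omega(\mathsf V)[[\hbar]]$ under which*
$$\widehat{\mathcal W}=\widehat{\mathcal Z}_k .$$
*The set $I$ embeds in the Dynkin diagram of $\widehat{\mathfrak g}$, with Cartan integers $\langle\widehat\alpha_j,h_i\rangle=2\epsilon_jC_{ji}/(\epsilon_iC_{ii})$, in such a way that the highest weight takes the value $\Lambda_j$ on $h_j$.*

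We may therefore regard $\Lambda\in\mathbb C^N$ as a weight of level $k$. Let $L(\Lambda)$ be the irreducible $\widehat{\mathfrak g}$-module. Let $L_{\mathcal W}(\Lambda)$ be the irreducible graded module of the deformed $W$-algebra over $\mathbb C((\hbar))$ with highest vector $|\eta(\Lambda)\rangle$.

**Corollary 3.4.** *For every $\Lambda\in\mathbb C^N$, $\operatorname{ch}L_{\mathcal W}(\Lambda)=\operatorname{ch}\Omega(L(\Lambda))$. If $\Lambda$ is dominant integral, this character is*
$$\prod_{\beta}\bigl(1-x^{\langle\Lambda+\rho,\beta\rangle}\bigr)^{\operatorname{mult}\beta}\Big/\prod_{n>0}(1-x^n)^N,$$
*where $\beta$ runs over the positive roots of the dual affine root system.*

For arbitrary $\Lambda$, the character is thus given by the Kazhdan–Lusztig formula of [19].

## 4 Proofs

### 4.1 Roots and structure functions

Let $\tau_j$ substitute $Y_j(z\xi)A_j(z\xi/p_j)^{-1}$ for each $Y_j(z\xi)$. In cases U and T, the product of the $\tau_j$ along a reduced word for the longest element sends $Y_i(z)$ to $Y_{i^*}(z/P)^{-1}$ [11, Theorem 1.6]. Folding $A_{2N}$ for case A, we obtain in all cases:
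$${:}Y_i(z)Y_{i^*}(z/P){:}\ \text{ is a product of shifted fields }A_j.\tag{4.1}$$
Hence $a^*$ is a label, and $(P-P^{-1})C(q,t)^{-1}$ has Laurent polynomial entries.

A *line* is a class of labels under $b\sim b^-$. Let $\widehat{\mathfrak g}$ be an affinization, possibly twisted, of the simple Lie algebra with root system $R$. The lines $L$ index the simple roots $\mathsf a_L$ of $R$: a node gives one line in case U, $d_i$ lines in case T, and two lines in case A. Inspection of $C(q,t)$ shows that labels at one position belong to orthogonal simple roots, and that for $b\in L$
$$\bar A_b=\prod_cY_c^{m_c}=Y_bY_{b^-}\prod_{s(b^-)<s(c)<s(b)}Y_c^{\langle\mathsf a_L,\mathsf a_{L(c)}^\vee\rangle}.$$
Normalize the form on $\mathfrak h=\mathbb CR$ so that the lines over $i$ have squared length $2\epsilon_i$.

Put $g_0=1$. Obtain $g_{s+1}$ from $g_s$ by right multiplication with the simple reflections of the labels at position $s$. Define
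$$\gamma_b=g_{s(b)}\mathsf a_{L(b)}.$$
Let $(m,\omega)=(H,\zeta^2)$ in cases U and T, and $(m,\omega)=(2H,\zeta)$ in case A. The link between these roots and the inverse Cartan matrix is known from [12, 15, 18]. We prove the form that we need.

**Lemma 4.1.**

1. *The map $Y_b\mapsto\gamma_b$ on multidegrees kills every $\bar A_b$, and $\gamma_{b^*}=-\gamma_b$. The labels in any $H$ consecutive positions map bijectively onto a positive system of $R$.*
2. *Shifting positions by $2$ (by $1$ in case A) induces an automorphism $\nu$ of $R$ of order $m$. It has $N$ orbits on $R$, all free, and no fixed vector in $\mathfrak h$. Every root has a nonzero component in its $\omega^{\pm1}$-eigenspaces.*
3. *Under (2.1), for a label $a=(i,s_0)$,*
$$f_{ij}(x)\equiv F_{ij}(x):=\prod_{(j,s),\ s\bmod2H}(1-\zeta^{s_0-s}x)^{(\gamma_a,\gamma_{(j,s)})/\theta}\pmod\hbar.$$
*The $\hbar$-coefficients of $f_{ij}/F_{ij}$ are rational functions invariant under $x\mapsto x^{-1}$, with poles only at the points $\zeta^{s-s_0}$.*

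*Proof.* Induction on $\sigma$ gives
$$\sum_{s(c)<\sigma}m_c\gamma_c=-g_\sigma\mathsf a_L,\qquad s(b^-)<\sigma\le s(b).\tag{4.2}$$
At $\sigma=s(b)$ this says $\sum m_c\gamma_c=0$. Then (4.1) gives $\gamma_{b^*}=-\gamma_b$. The map $b\mapsto b^*$ permutes the $\bar A_b$, so by (4.2) the chambers of $g_\sigma$ and $g_{\sigma-H}$ are opposite. The labels between them define a gallery of length $Nm/2=|R^+|$, which therefore crosses each wall once. This proves (1).

The shift permutes the lines by a diagram automorphism, so it induces a linear map $\nu$. Its orbits are described by (1). An invariant functional would give a null vector of $(C_{ij})$, so there is none. Take a functional that is positive on the roots at positions $0,\dots,H-1$. Its values on the $\gamma_{(i,s)}$ have the signs of $\sin(\pi(s+\frac12)/H)$. Hence $\sum_{s\bmod 2H}\zeta^{\pm s}\gamma_{(i,s)}\ne0$. This proves (2).

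For (3), put $\chi_j=\sum_s\operatorname{sgn}(s-s_0)(\gamma_a,\gamma_{(j,s)})u^{s-s_0}$. Pairing (4.2) at $\sigma=s_0$ and $\sigma=s_0+1$ with $\gamma_a$ gives
$$\sum_jC_{jl}(q,t)\big|_{v=1}\,\chi_j=-2\epsilon_i(u_i-u_i^{-1})\delta_{il}.$$
By periodicity, $(u^H-u^{-H})\chi_j$ is a Laurent polynomial. Its value at $\zeta^n$ is
$$-2(-1)^n\sum_{s\bmod2H}(\gamma_a,\gamma_{(j,s)})\zeta^{n(s-s_0)}.$$
Since $P^n-P^{-n}=2(-1)^nn\theta\hbar+\cdots$, the sum here equals the limit of $\theta G_{ij}(q^n,t^n)$. This limit is even in $n$, and the congruence follows.

More precisely, $G_{ij}(q^n,t^n)=\sum_{l\ge0}(n\hbar)^l\pi_l(n)$, where each $\pi_l$ is a combination of the functions $\zeta^{n(s-s_0)}$. For $l\ge1$ the quasi-polynomial $n^{l-1}\pi_l(n)$ is odd. Its generating series is therefore rational and invariant under $x\mapsto x^{-1}$. ∎

### 4.2 Proof of Proposition 3.1

Here $u$ is generic. By Appendix A, the commutator of $F(z)$ with $S_j^{(n)}$ is a sum of residues at the points $w=zu^{s(b)}$. Let $Q_LF$ be the sum over the labels of one line $L$. The difference equation for $S_j$ expresses $Q_LF$ through one shifted screening current and its derivatives.

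Distinct symbols give distinct operators. Indeed, the sequences $n^lu^{sn}$ and $n^lu^{sn}C_{jj}(q^n,t^n)/(u_j^n-u_j^{-n})$, with $s$ taken modulo $2d_j$ in the latter, are linearly independent. So $F\in\mathsf W_{\{j\}}$ if and only if $Q_LF=0$ for all lines over $j$. This condition does not depend on $n$ in (2.2).

Modulo $\hbar$, the map $\hbar^{-1}Q_L$ is a nonzero multiple of the derivation $\bar Q_L$ that commutes with $\partial$ and satisfies
$$\bar Q_LY_b=Y_bS_b\ \ (b\in L),\qquad\bar Q_LY_c=0\ \ (c\notin L),\qquad S_{b^-}=\bar A_bS_b.$$

The monomials in $Y_b^{\pm1}$ and $\partial^nY_b$ form a basis of $\mathsf H$. Let $\mathsf H_J^+$ be spanned by those with no negative power of a $Y_b$ over $J$. Call a multidegree *dominant* if all its exponents are nonnegative.

A nontrivial product of $\bar A$'s has positive exponents at its highest and lowest ends. Consequently:

$(\star)$ No dominant multidegree is $<Y_a$. If a dominant multidegree is $<Y_aY_b$, then $s(a)\ne s(b)$, and all its labels have positions strictly between these two.

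**Lemma 4.2.** *The kernel of $\bar Q_L$ is generated, as a differential algebra, by the $U_b=Y_b(1+\bar A_b^{-1})$ for $b\in L$ and the $Y_c^{\pm1}$ for $c\notin L$. Hence, if $F$ is killed by $\bar Q_L$ for all lines over $J$, its components of maximal multidegree lie in $\mathsf H_J^+$.*

*Proof.* Suppose $F$ involves only the consecutive labels $b_0,b_1=b_0^-,\dots,b_l$ of $L$. The jets of $Y_{b_0},U_{b_0},\dots,U_{b_{l-1}}$ are birational coordinates over the remaining variables. In these coordinates $\bar Q_L=\sum_n\partial^n(Y_{b_0}S_{b_0})\,\partial/\partial(\partial^nY_{b_0})$. So a kernel element is a rational function of the stated generators.

Every value of these generators is attained at a point where all $Y_{b_n}\neq0$: choose $Y_{b_0}$ generically. Thus a reduced denominator of $F$ divides its numerator, and is a unit. The last assertion follows because $U_b$ has leading term $Y_b$. ∎

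Together with $(\star)$, this proves uniqueness in Proposition 3.1.

For pure fields $F_1,\dots,F_l$, divide $F_1(z_1)\cdots F_l(z_l)$ by the contraction of their leading factors $Y^{\pm1}$. We call the result their *fused product*. By Appendix A it is symmetric, its $\hbar$-coefficients have rational matrix elements, and modulo $\hbar$ it is the normally ordered product. Put $z_n=ze^{\xi_n}$ and expand in $|\xi_1|\gg\dots\gg|\xi_l|$. If all $F_n$ lie in $\mathsf W_J$, so does each coefficient.

Suppose that pure currents $Y_b+(\text{lower terms})$ in $\mathsf W_J$, built from $A$'s over $J$, exist for all $b$ over $J$. For the other labels use $Y_b^{\pm1}$ itself. Each basis monomial $\mathsf m\in\mathsf H_J^+$ is then the exact leading term of a suitably normalized coefficient of a fused product. Fix such a *lift* $[\mathsf m]\in\mathsf W_J$.

**Lemma 4.3.** *Under this assumption, every $F\in\mathsf W_J$ is an $\hbar$-adic combination of lifts $[\mathsf m]$. The multidegree of each such $\mathsf m$ is $\le$ some multidegree of $F$.*

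*Proof.* By Lemma 4.2 we can remove a maximal component of $\bar F$ by subtracting lifts. The process ends, because subtracting roots $\alpha_j$, $j\in J$, from a weight produces only finitely many $J$-dominant weights. Divide by $\hbar$ and repeat. ∎

In case A, take the currents of [21, Section 3.1], whose parameter $x$ is our $q/t$. They commute with the screening operators by [21, Lemma 3.4]. Assertions (1) and (2) can be read off from their defining formula, whose first and last terms telescope to $Y_i(z)$ and $Y_i(z/P)^{-1}$. Only Step 6 below is then needed. In cases U and T we glue from rank two, an idea used for $q,t$-characters by Hernandez [14].

**Step 1: rank at most two.** For $|J|\le2$, the required currents are given explicitly in [9, Section 5] and [4, Appendix A]. Their lower terms involve only positions below $s(b)$. They contain no negative power of $\hbar$. Otherwise the lowest coefficient would contradict Lemma 4.2 and the argument for $(\star)$.

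**Step 2: gluing.** The *depth* of a multidegree $\le Y_a$ is its number of factors $\bar A^{-1}$. We work with elements $Y_a+F$, where $F\in\mathsf H_{<s}[[\hbar]]$ has multidegrees $<Y_a$. Suppose that $T_a$ has been defined in depths $<n$, and that for each $j$ it agrees there with such an element $G_j\in\mathsf W_{\{j\}}$.

Let $|J|=2$. Suppose that $G\in\mathsf W_J$ agrees with $T_a$ in depths $<n'$, where $n'<n$. Apply Lemma 4.3 to $G_j-G$ for both $j\in J$. It shows that the discrepancy in depth $n'$ lies in $\mathsf H_J^+[[\hbar]]$, so adding lifts removes it. Thus some $G_J\in\mathsf W_J$ agrees with $T_a$ in all depths $<n$.

Now apply Lemma 4.3 to $G_j-G_J$ and $G_l-G_J$, with $J=\{j,l\}$. In depth $n$ it gives
$$G_j-G_l\in(\mathsf H_{\{j\}}^++\mathsf H_{\{l\}}^+)[[\hbar]].$$
For a basis monomial of depth $n$ outside some $\mathsf H^+_{\{j\}}$, define its coefficient in $T_a$ to be its coefficient in $G_j$. The displayed relation makes this independent of $j$. By $(\star)$ there are no other monomials. Adding rank one lifts to the $G_j$ completes the induction.

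**Step 3: the lowest term.** For each $j$, the series $T_a$ is a sum of rank one lifts. If $\mathsf m$ has weight $\mu$, then $[\mathsf m]$ has weights between $\mu$ and $s_j\mu$. By Appendix A its lowest component is $\tau_j(\mathsf m)$.

So for each weight $\mu$ of $T_a$ there is a weight $\mu'$ of $T_a$ with $s_j\mu\in\mu'-\mathbb Z_{\ge0}\alpha_j$. Induction on length gives $w\mu\le\omega_i$ for every Weyl group element $w$ of $\mathfrak s$. Hence $T_a$ has finitely many weights and lies in $\mathsf W_I$.

If $s_jw$ is longer than $w$, then $w\omega_i$ is the top of its $\alpha_j$-string. The component of weight $s_jw\omega_i$ is therefore $\tau_j$ of the component of weight $w\omega_i$. It follows that the lowest component is $Y_{i^*}(zu^s/P)^{-1}$.

**Step 4: purity.** As coordinates on $\mathsf H_{\le s}[[\hbar]]$, take the jets of $\log A_b$ for $s(b)\le s$, together with the jets of $\log Y_c$ for the highest label $c$ of each line. Let $D$ be the derivative in one of the latter coordinates. It has constant coefficients in the jets of the $\log Y_b$, and it kills the $A_b$. So it commutes with every $Q_L$. By uniqueness $DT_a=(D\log Y_a)T_a$. Thus $T_a$ is pure.

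**Step 5: the support.** The anti-automorphism $y_i[n]\mapsto-y_i[-n]$, $\eta\mapsto\eta^{-1}$, preserves the $S_j^{(0)}$. Hence the substitution $\vartheta\colon Y_i(z\xi)\mapsto Y_i(z/\xi)^{-1}$ preserves $\mathsf W_I$. Put $T_a'=\vartheta\bigl(T_{i^*}(zu^{-s}P)\bigr)$. By Step 3 it has the same highest and lowest terms as $T_a$. Its other terms involve only positions $>s-H$. Assertion (1) will follow from $T_a=T_a'$.

The reduction $\bar T_a$ is a fundamental $q$-character, with inverted spectral parameters. In non-simply-laced case U, it is the image of one for $D_{N+1}$, $A_{2N-1}$, $E_6$ or $D_4$ under identification of the nodes in each orbit of a diagram automorphism. Both statements follow from uniqueness. Frenkel and Mukhin [8, Proposition 6.18] show that the fundamental $q$-characters for $i$ and $i^*$ are exchanged by $Y_{j,n}\mapsto Y_{j,H-n}^{-1}$. Thus $\bar T_a=\bar T_a'$, and (1) holds modulo $\hbar$.

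Suppose $T_a\ne T_a'$. Let $E$ and $E'$ be their first differing $\hbar$-coefficients. Then $E\in\mathsf H_{<s}$ has no dominant multidegree, and $E'\in\mathsf H_{\ge s-H}$. By Lemma 4.3, $G=E-E'$ is a differential polynomial in the $\bar T_c$. Write $G=G_-+G_++G_0$, according as a monomial has all $s(c)<s$, all $s(c)\ge s$, or labels of both kinds.

Take $B\gg0$. Give $Y_c$ the degree $B^{s(c)-s+1}$ if $s(c)\ge s$, the degree $-B^{s-H-s(c)}$ if $s(c)<s-H$, and degree zero otherwise. The top part of $\bar T_c$ is $Y_c$ if $s(c)\ge s$, and $Y_{c^*}^{-1}$ if $s(c)<s$. These parts have algebraically independent jets. A nonzero $G_0$ would therefore contain a monomial involving both a position $\ge s$ and a position $<s-H$. But $G_0\in\mathsf H_{<s}+\mathsf H_{\ge s-H}$. So $G_0=0$, and $E-G_-\in\mathsf H_{\ge s-H}$.

If $G_-\ne0$, a maximal multidegree of $G_-$ is dominant and does not occur in $E$. Its labels therefore have positions in $[s-H,s)$, and their roots add up to $\gamma_a$. This is impossible, since the positive system of these positions contains $-\gamma_a$.

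Thus $G$ involves only $\bar T_c$ with $s(c)\ge s$. Applying $\vartheta$ gives also $s(c)\le s$. The roots at one position are linearly independent, so $G\in K[\partial]\bar T_a$. As $G$ has no component of multidegree $Y_a$, it is zero, a contradiction.

This proves (1). Assertion (2) follows, since a function of the $A_c$ depends on the variables at their extreme ends.

**Step 6: regularity.** On fields with positions in $[s-H,s]$, the denominators in $Q_L$ are $1-u^n$ with $0<|n|\le H$. These are units of $\mathcal O$. Suppose some $\hbar$-coefficient of $T_a$ has a pole at $\zeta$, and take the first one. Its leading polar coefficient is killed by all $\bar Q_L$ and has multidegrees $<Y_a$. This contradicts Lemma 4.2 and $(\star)$. ∎

### 4.3 Exchange relations

Write $T_{ab}$ for the fused product of $T_a$ and $T_b$. Define the *height* of a weight by $\operatorname{ht}\alpha_j=1$. Every $\omega_i$ has positive height.

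**Lemma 4.4.** *Let $a=(i,s)$ and $s(b)\le s$. The singular part of $T_{ab}(ze^\xi,z)$ at $\xi=0$ is as follows.*

1. *If $s-s(b)\ge H$ and $b\ne a^*$, it vanishes.*
2. *If $b=a^*$, it is $c_i/(\xi+\epsilon h^\vee\hbar)$, where $c_i=c_{i^*}\in\hbar\,\mathcal O[[\hbar]]^\times$.*
3. *If $s-s(b)<H$, it is $\hbar\sum\kappa_{n,\mathsf m}\,\xi^{-n}[\mathsf m]$ with $\kappa_{n,\mathsf m}\in\mathcal O[[\hbar]]$. Each $\mathsf m$ is a nonempty product of derivatives of fields $Y_c$ with $s(b)<s(c)<s$. It has smaller height than $Y_aY_b$, and $\sum\gamma_c=\gamma_a+\gamma_b$. Modulo $\hbar$, $\kappa_{n,\mathsf m}$ vanishes unless $n=1$ and $\mathsf m$ contains no derivative.*

*Proof.* A pole requires an end of an $A$ in one factor to be a variable of the other factor. Proposition 3.1 excludes this in (1).

In general, the polar coefficients lie in $\hbar\mathsf W_I$ and have multidegrees $<Y_aY_b$. Lemma 4.3 and $(\star)$ express them through lifts with labels strictly between $b$ and $a$. Lemma 4.1 gives $\sum\gamma_c=\gamma_a+\gamma_b$.

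In (3) this sum is nonzero, so $\mathsf m\ne1$. All denominators, including those in the lifts, are $1-u^n$ with $0<|n|<2H$. They are units of $\mathcal O$. The last assertion holds because the $\bar T_c$ contain no derivatives and first-order contractions have simple poles.

In (2) the sum of roots is zero, which forces $\mathsf m=1$. The only contribution of multidegree $1$ pairs the lowest term of $T_a$ with $Y_b$. Exactly one factor in (4.1) has $b$ as an end. It gives a simple pole at the point where the normally ordered product equals $1$. Its residue is $1-v_i^2$ times a unit, and the other factors contribute units. Diagram symmetry gives $c_i=c_{i^*}$. ∎

Replacing poles by delta functions gives the exchange relation for
$$f_{ij}(w/z)T_i(z)T_j(w)-f_{ji}(z/w)T_j(w)T_i(z).$$
Since its coefficients lie in $\mathcal O[[\hbar]]$, it survives the specialization (2.1), which we impose from now on. The two poles of type (2) then collide. Together they contribute
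$$\pm c_i\bigl(\delta(Pw/z)-\delta(P^{-1}w/z)\bigr)=\hbar^2\kappa_i\theta\,\dot\delta(-w/z)+O(\hbar^3),\qquad\kappa_i\in\mathbb C^\times.\tag{4.3}$$
Commutation with (2.2) also survives, over $\mathbb C((\hbar))$, because $u$ is not a root of unity when $k\ne-h^\vee$.

### 4.4 Proof of Theorem 3.2

Let $t_i$ be the eigenvalue of $T_i[0]$ on $|\eta\rangle$.

**Lemma 4.5.** *We have $t_i\in\hbar\mathbf R$. The reductions of the $\hbar^{-1}t_i$ form a system of affine coordinates in $\Lambda$.*

*Proof.* At $\Lambda=0$ all the operators $S_j^{(-1)}$ are defined. They show that every $a_j[1]$ kills $T_i[-1]|\eta\rangle$, so this vector is zero. The coefficient of $w/z$ in $f_{ii}(w/z)\langle T_i(z)T_i(w)\rangle$ is therefore $f_{ii}'(0)t_i^2$. It is $O(\hbar)$, since fused products are normally ordered modulo $\hbar$. By Lemma 4.1(2) and (3), $f_{ii}'(0)$ is a unit. Hence $\bar t_i$ vanishes at the point $\eta_0=\eta\bmod\hbar$, which does not depend on $\Lambda$.

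As a function of $\eta$, $\bar t_i$ is Weyl invariant with leading term $\eta_i$. This follows from Lemma 4.2, or in case A from the explicit formula, with the root system $C_N$. So the Jacobian of the $\bar t_i$ in the variables $\log\eta_j$ is the Weyl denominator. A positive root $\sum n_j\alpha_j$ takes the value $\zeta^{-2\sum n_jd_j}$ at $\eta_0$, and $0<\sum n_jd_j<H$. Thus the Jacobian is nonzero at $\eta_0$. ∎

If $\mathsf m$ has $l$ factors, each mode of $[\mathsf m]$ is an $\hbar$-adic limit of $\mathbb C[[\hbar]]$-combinations of words of length $l$ in the corresponding currents. To see this, clear the denominators of the fused product modulo a power of $\hbar$. Submodules of the finitely generated $\mathbf R$-modules $\hbar^{-l}(\mathcal F_\eta)_n$ are closed. Hence $\hbar^{-l}[\mathsf m]$ preserves $M$.

**The order of vanishing.** We prove (3.2) by induction on the total height. Put
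$$\Phi=\hbar^{-n}\prod_{l<l'}f_{i_li_{l'}}(z_{l'}/z_l)\,\langle\eta|T_{i_1}(z_1)\cdots T_{i_n}(z_n)|\eta\rangle.$$
Exchanging two neighbouring currents changes $\Phi$ by terms of smaller height. A term from Lemma 4.4(3) has a factor $\hbar$ and at least $n-1$ currents. The term (4.3) has a factor $\hbar^2$ and $n-2$ currents. By induction, the change has coefficients in $\mathbf R$.

Now $\Phi$ is a power series in the ratios $z_{l+1}/z_l$, and the reversed product is a power series in their inverses. So all nonconstant coefficients of $\Phi$ lie in $\mathbf R$. The constant term is $\prod\hbar^{-1}t_{i_l}$, which lies in $\mathbf R$ by Lemma 4.5. The $f_{ij}$ are invertible over $\mathbb C[[\hbar]]$, so (3.2) follows. Equivalently, $M_0=\mathbf R|\eta\rangle$.

**The Lie algebra.** Introduce currents $\beta(z)=\sum\beta[n]z^{-n}$, linear in $\beta\in\mathfrak h$, with
$$(\nu\beta)(z)=\beta(\omega z),\qquad[\beta[n],\beta'[n']]=\theta n\,\delta_{n+n',0}\sum_{l\bmod m}(\beta,\nu^l\beta')\omega^{-ln}.$$
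Let $\Pi$ be their Fock space, and put $\Gamma_\beta(z)={:}\exp(-\sum_{n\ne0}\beta[n]z^{-n}/\theta n){:}$. On $\mathcal E=M\otimes\Pi$ define
$$X_\gamma(z)=\hbar^{-1}T_i(\zeta^sz)\otimes\Gamma_\gamma(z),\qquad\gamma=\gamma_{(i,s)}\in R.$$
Then $X_{\nu\gamma}(z)=X_\gamma(\omega z)$. The contraction of two $\Gamma$'s is the corresponding function $F_{ij}$ of Lemma 4.1.

On $\mathcal E/\hbar\mathcal E$, the terms of Lemma 4.4(3) with two or more factors disappear. Put $\mathfrak g=\mathfrak h\oplus\bigoplus_\gamma\mathbb CX_\gamma$. Using (4.3), we obtain for $x,y\in\mathfrak g$
$$[x(z),y(w)]=\sum_{l\bmod m}\Bigl([\nu^lx,y](w)\,\delta(\omega^lw/z)+\mathsf B(\nu^lx,y)\,\dot\delta(\omega^lw/z)\Bigr).\tag{4.4}$$
Here $[X_\gamma,X_{\gamma'}]$ is a multiple of $X_{\gamma+\gamma'}$ for $\gamma'\ne-\gamma$, and is zero if $\gamma+\gamma'\notin R$. The other nonzero values are
$$[\beta,X_\gamma]=(\beta,\gamma)X_\gamma,\quad[X_\gamma,X_{-\gamma}]=\kappa_\gamma\gamma,\quad\mathsf B(\beta,\beta')=\theta(\beta,\beta'),\quad\mathsf B(X_\gamma,X_{-\gamma})=\kappa_\gamma\theta,$$
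with $\kappa_\gamma\ne0$.

The form $\mathsf B$ is nondegenerate and $\mathcal E/\hbar\mathcal E\ne0$. So $\mathfrak g\oplus\mathbb C$ embeds in the space of fields. The Jacobi identity for operators then makes $\mathfrak g$ a Lie algebra with invariant form $\mathsf B$. A nonzero ideal contains some $X_\gamma$, hence $\gamma$, and hence everything. Thus $\mathfrak g$ is simple with root system $R$. The form $\mathsf B$ is $k$ times the normalized form.

Relation (4.4) defines a level $k$ module over the $\nu$-twisted affinization of $\mathfrak g$, which is $\widehat{\mathfrak g}$. By Lemma 4.1(2), $\mathfrak g^\nu$ has dimension $N$, equal to its rank. So all Kac coordinates of $\nu$ are positive [16, Sections 8.6–8.7]. Since $m$ is the twist times the Coxeter number of $\widehat{\mathfrak g}$, they all equal $1$, and the gradation is principal. The space $\mathfrak h$ contains a regular element of degree one. Hence the $\beta[n]$ generate the principal Heisenberg subalgebra.

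**The module.** By Lemma 4.5, $\mathcal E/\hbar\mathcal E$ is a quotient of $\mathsf V$ with the same degree zero part. The generic Verma module is irreducible for $k\ne-h^\vee$ [17]. So the quotient is $\mathsf V$ itself, and $M/\hbar M=\Omega(\mathsf V)$. In each nonzero degree the principal Heisenberg subalgebra has codimension $N$, which gives the character.

Thus $(M/\hbar M)_n$ is free of rank $d=\operatorname{rank}(\mathcal F_\eta)_n$. Choose $d$ vectors lifting a basis, and $d$ lowering words whose pairing with them has nonzero determinant modulo $\hbar$. By (3.2), these words embed $M_n$ in $\mathbf R^d$. So $M_n$ is finitely generated, and Nakayama's lemma shows that the chosen vectors are a basis. ∎

### 4.5 Proof of Theorem 3.3 and Corollary 3.4

**Step 1: a flat deformation.** On $\mathcal E/\hbar^n\mathcal E$, the commutators of the fields $X_\gamma$ and $\beta$ are killed by powers of $z^m-w^m$. This follows from Lemmas 4.1(3) and 4.4. By Li's construction [6, 23], such fields generate a vertex algebra $V_n$. Its vertex operator $Y(U,\xi)U'$ is the expansion of $U(ze^\xi)U'(z)$. Its translation operator is $\partial$, and $\nu$ acts by $z\mapsto\omega z$. The singular parts of the $Y(\nu^lU,\xi)U'$ determine $[U(z),U'(w)]$.

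The algebra $V_1$ is the universal affine vertex algebra $V=V^k(\mathfrak g)$. Indeed, apply a field to the highest vector of $\mathsf V$ and take its PBW symbol. The result is a differential polynomial in the series $\sum_{l\ge0}x[-l]z^l$, whose jets at $z=1$ are independent. So $V$ acts faithfully.

We claim that $V_n$ contains every field
$$\hbar^{-l}[\mathsf m]\otimes{:}\Psi\,\Gamma_\gamma{:},$$
where $\mathsf m$ has labels $c_1,\dots,c_l$, $\gamma=\sum\gamma_{c_j}$, and $\Psi$ is a differential polynomial in the currents $\beta$.

By Lemma 4.1(3), the Laurent coefficients of $\hbar^{-l}T_{c_1\cdots c_l}\otimes{:}\prod\Gamma_{\gamma_{c_j}}(z_j){:}$ are combinations of iterated products of the $X$'s. The shifts from $\zeta^s$ to $u^s$ are power series in $\hbar\partial$. Moreover $V_n$ is stable under $U\mapsto{:}(\partial^j\beta)U{:}$, since this differs from the $(-1)$-product by nonnegative products with the $\nu^l\beta$. Multiplying in this way by $\Psi\,\Gamma_\gamma(z)/\prod\Gamma_{\gamma_{c_j}}(z_j)$ proves the claim.

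By the claim and Lemma 4.4, the affine relations hold modulo $\hbar V_n$. So $V_n/\hbar V_n$ is a quotient of $V$, and the PBW monomials span $V_n$. They are independent because they are independent modulo $\hbar$. Therefore $V_\hbar=\varprojlim V_n$ is a flat deformation of $V$. It is graded by the root lattice through the operators $\beta_{(0)}$.

**Step 2: cohomology.** For $k\ne-h^\vee$, the continuous cohomology $H^\bullet(\mathfrak g[\mathsf t],\mathfrak g;V)$ is $\mathbb C$ in degree zero; compare [10]. Here is the standard argument. Cochains of degree $n$ have energy at least $n$. By Shapiro's lemma, the cohomology of energy $e$ is $\operatorname{Ext}^n$ between $V$ shifted by $e$ and $V$, in the category of graded smooth $\mathfrak g[\mathsf t]$-locally finite modules of level $k$. The Sugawara operator minus the grading is central in this category. Hence the group vanishes unless $e=0$.

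The Hochschild–Serre spectral sequence now gives $H^\bullet(\mathfrak g[\mathsf t],\mathfrak h;V)=H^\bullet(\mathfrak g,\mathfrak h)$. This is $\mathfrak h^*$ in degree two and zero in degree three. Thus
$$H^2(\mathfrak g[\mathsf t],\mathfrak h;V)^\nu=H^3(\mathfrak g[\mathsf t],\mathfrak h;V)=0.\tag{4.5}$$

**Step 3: rigidity.** Following [3], write continuous cochains as $V$-valued polynomials in $\lambda_1,\lambda_2,\dots$. The operator $\mathcal D=\partial+\sum\lambda_i$ is injective in positive degree. Its cokernel is the reduced complex of the current conformal algebra.

Suppose that $x\mapsto\tilde x\in V_\hbar$ lifts $\mathfrak g$, preserves root weights, commutes with $\nu$, and satisfies $\tilde\beta\in\beta+\partial V_\hbar$. Suppose also that
$$[\tilde x_\lambda\tilde y]=\widetilde{[x,y]}+\lambda\mathsf B(x,y)+\hbar^nc_\lambda(x,y).$$
For $n=1$ the original fields have these properties.

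By the Jacobi identity, $c\bmod\hbar$ is a reduced $2$-cocycle. The hypothesis on $\tilde\beta$ shows that $c_\lambda(\beta,y)$ is divisible by $\lambda$, and that $c_\lambda(\beta,\beta')$ is divisible by $\lambda(\lambda+\partial)$. So $c$ lifts to a $\nu$-invariant cochain $\tilde c$ relative to $\mathfrak h$.

Then $d\tilde c=\mathcal D\psi$, where $\psi$ is a relative $3$-cocycle. By (4.5), we can change $\tilde c$ by an element of the image of $\mathcal D$ so that it becomes a cocycle. By (4.5) again, it is the coboundary of an invariant relative $1$-cochain. The image of that cochain in the reduced complex is a map $\varphi\colon\mathfrak g\to V$ with $\varphi(\mathfrak h)\subset\partial V$.

Replacing $\tilde x$ by $\tilde x-\hbar^n\varphi(x)$, with an equivariant lift of $\varphi$, preserves the hypotheses and increases $n$. In the limit we obtain fields satisfying (4.4) exactly.

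These fields generate $V_\hbar$. So their modes generate the same closed operator algebra $\mathcal U$ on $\mathcal E$ as the original fields. They make $\mathcal E$ a Verma module, since they do so modulo $\hbar$. Call its highest weight $\Lambda'$.

**Step 4: the vacuum space.** The $\tilde\beta[n]$ satisfy the same relations as the $\beta[n]$, and agree with them modulo $\hbar$. Let $\tilde\pi\in\mathcal U$ be the projector onto their vacuum space. For $w\in M$ and a polynomial $\Psi$ in creation modes, put $g(\Psi(\beta)w)=\Psi(\tilde\beta)\tilde\pi w$.

Then $g\in\mathcal U$, $g\equiv1\pmod\hbar$, and $g^{-1}\tilde\beta g=\beta$. After conjugation by $g$, the vacuum space of the affine action is $M$. Taking vacuum matrix elements of $\mathcal U$ in $\Pi$ gives $\widehat{\mathcal W}=\widehat{\mathcal Z}_k$.

**Step 5: the highest weight.** The modules $M$ and $\mathcal F_\eta$ agree over the fraction field. So words of degree zero have equal traces on their graded pieces. For each $\Lambda\in\mathbb C^N$, they therefore have the same graded composition factors over $\mathbb C((\hbar))$.

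For $l\ge0$, the operator $S_j^{(-1-lH)}$ is defined on the hyperplane
$$\Lambda_j=-2l\,d_j\epsilon(k+h^\vee)/(\epsilon_jC_{jj}).\tag{4.6}$$
It maps degree $1+lH$ onto the vacuum line of $\mathcal F_{\eta'}$. By (2.2) and (3.1), $\eta'=\eta(\Lambda^{(j)})$, where $\Lambda_i^{(j)}=\Lambda_i-2\epsilon_jC_{ji}/(\epsilon_iC_{ii})$. So $L_{\mathcal W}(\Lambda^{(j)})$ occurs as a composition factor starting in that degree.

Take $l=0$. For some affine node $\pi(j)$ we then have, identically on $\Lambda_j=0$,
$$\langle\Lambda',h_{\pi(j)}\rangle=0,\qquad\Lambda'(\Lambda^{(j)})=\Lambda'(\Lambda)-\widehat\alpha_{\pi(j)}.$$
Modulo $\hbar$, the map $\Lambda\mapsto\Lambda'$ is an affine bijection by Lemma 4.5. These equations therefore give $\langle\Lambda',h_{\pi(j)}\rangle\equiv\Lambda_j$, and they give the stated Cartan integers.

For general $l$, the Verma module is reducible on (4.6). By [17], some equation $\langle\Lambda'+\rho,\beta^\vee\rangle=n$, with $\beta$ a real root, holds at each point. There are countably many such equations, so one of them holds identically. Reducing it modulo $\hbar$ shows that $\beta^\vee$ is proportional to $h_{\pi(j)}$ modulo the centre. Hence $\langle\Lambda',h_{\pi(j)}\rangle-\Lambda_j$ vanishes on (4.6).

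Its $\hbar$-coefficients are polynomials that vanish on infinitely many parallel hyperplanes. So it is zero, and Theorem 3.3 is proved.

After specializing $\Lambda$ and inverting $\hbar$, the two algebras have the same graded submodules. This gives the first assertion of Corollary 3.4. The second is the principal specialization of the Weyl–Kac formula [16, Section 10.9]. ∎

## 5 Conclusion and discussion

The algebra of type $A_{2N}^{(2)}$ studied in [21] deforms the affine Lie algebra after which it is named. In its quadratic relations, the linear terms $T_{j\pm i}$ produce the Lie bracket, while products of two currents vanish in the limit. For non-simply-laced $\mathfrak s$, one algebra deforms both $\mathfrak s^{(1)}$ and its Langlands dual.

When the $T_i$ are finite sums with rational coefficients, as in types $A_N$ and $A_{2N}^{(2)}$, their matrix elements are meromorphic in $\hbar$. Corollary 3.4 then holds for all complex $\hbar$ outside a countable set. We have not shown that the isomorphism of Theorem 3.3 converges, and we do not address [21, Conjecture 5.1] at fixed complex parameters.

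The levels $0$ and $-h^\vee$ require separate arguments. At other roots of unity we expect non-principal $W$-algebras to take the place of $\widehat{\mathfrak g}$, but we have no proof.

## Appendix A. Normal ordering rules

The contraction of $Y_i(z)$ with $Y_j(w)$ is $f_{ij}(w/z)^{-1}$. The contraction of $A_i$ with $Y_j$, in either order, is $\Delta_i(w/z)^{\delta_{ij}}$, where
$$\Delta_i(x)=\frac{(1-p_ix)(1-p_i^{-1}x)}{(1-u_iv_ix)(1-u_i^{-1}v_i^{-1}x)}=\Delta_i(x^{-1}).$$
Thus $\log\Delta_i=O(\hbar)$ has rational $\hbar$-coefficients, with simple poles at first order. For generic $u$, the contraction of $A_b(z)$ with $Y_c(w)$ is singular at $z=w$ only if $c$ is an end of $A_b$. Two copies of ${:}Y_j(z)A_j(z/p_j)^{-1}{:}$ have the same contraction as two copies of $Y_j(z)$.

With zero modes evaluated on the source of (2.2), the products $Y_i(z)S_j(w)$ and $S_j(w)Y_i(z)$ are the two expansions of
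$$\Bigl(v_j^{-2}\,\frac{1-v_jw/z}{1-v_j^{-1}w/z}\Bigr)^{\delta_{ij}}{:}Y_i(z)S_j(w){:}.$$
The current $\tilde S_j(w)=w^{-n}S_j(w)$ satisfies $\tilde S_j(w/u_j)=v_j^{-C_{jj}}\,{:}A_j(w)\tilde S_j(wu_j){:}$.
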